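# The gyrochromatic number: logarithmic gaps, transcendental values, and graphs with no optimal colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, Catalá, Hancock, Kabela, Král', Lamaison and Vena showed that the gyrochromatic number $\chi_g$ can exceed the fractional chromatic number $\chi_f$, and that it need not be attained in the circle. We show that the largest ratio $\chi_g/\chi_f$ on $n$ vertices has order $\log n$, and that $\chi_g$ need not be attained in any compact abelian group. We also show that $\chi_g$ can be transcendental and can exceed the ultimate fractional chromatic number. This settles three of their four open problems.

## 1. Introduction

Let $G=(V,E)$ be a finite graph, and let $X$ be a compact abelian group with Haar probability measure $\mu$. A Borel set $A\subseteq X$ is a *base* for $G$ if there is a map $f:V\to X$ with $f(u)-f(v)\notin A-A$ for every edge $uv$. The *gyrochromatic number* $\chi_g(G)$ is the reciprocal of the supremum of the measures of bases in $\mathbb T=\mathbb R/\mathbb Z$.

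We use the following facts throughout.

- The supremum over all finite abelian groups is the same [3, Corollary 11].
- For each $z\in X$, the sets $\{v:z+f(v)\in A\}$ and $\{v:z-f(v)\in A\}$ are independent.
- If there is a homomorphism $G\to H$, then $\chi_g(G)\le\chi_g(H)$.

The *ultimate fractional chromatic number* is $\chi_F(G)=\lim_t |V|^t/\alpha(G^{\square t})$, where $G^{\square t}$ is the Cartesian power. With $\chi_c$ denoting the circular chromatic number, one has [3]
$$\chi_f\le\chi_F\le\chi_g\le\chi_c\le\chi .$$

### Previous results

We strengthen two theorems of Candela et al. [3].

- Their Theorem 13 shows that the Kneser graphs $K(2k^3+k,k^3)$ satisfy $\chi_f<\chi_g$, with $\chi_g\to2$ and $\chi_c\to\infty$. For these graphs $\chi_g/\chi_f\to1$. The largest ratio exhibited in [3] is $10/9$, and I know of no earlier proof that the ratio is unbounded.
- Their Theorem 20 gives a graph with no optimal base in $\mathbb T$. That graph does have an optimal base in $\mathbb T^2$.

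They pose four problems.

1. Can $\chi_F<\chi_g$?
2. Is $\chi_g$ bounded by a function of $\chi_f$?
3. Can $\chi_g$ be irrational?
4. Does every graph have an optimal base in some $\mathbb T^d$?

Candela, Chamizo and Córdoba [4] later studied the related Motzkin densities. They showed that these need not be attained by periodic sets, proved rationality for up to three forbidden differences, and asked whether rationality always holds.

### New results

**Theorem A.**

1. The maximum of $\chi_g/\chi_f$ over graphs with at most $n$ vertices is $\Theta(\log n)$. Its supremum over graphs with $\alpha(G)\le k$ is $(1+o(1))\ln k$.
2. If $M\to\infty$ and $r=o(\log M)$, then $\chi_g(K(M,r))=(1-o(1))M$, whereas $\chi_f(K(M,r))=M/r$.
3. There is an absolute $c>0$ such that $\chi_g(K(M,r))\ge c\,\frac Mr\min\{r,\ln\frac Mr\}$ whenever $M\ge2r$.

Let $Q_m$ be the grid graph on $\{-m,\dots,m\}^2$, with an extra edge joining each boundary vertex $v$ to $-v$.

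**Theorem B.** There are absolute constants $c,C>0$ such that, for large $m$,
$$\chi_F(Q_m)\le 2+\frac Cm,\qquad \chi_g(Q_m)\ge 2+\frac{c(\ln m)^{1/4}}m .$$

**Theorem C.**

1. There is a finite graph with $\chi_g=b/(a+e)$, where $a,b$ are positive integers and $e=2.718\ldots$.
2. There is a finite graph $G$ for which every base, in every compact abelian group, has measure strictly less than $1/\chi_g(G)$.
3. It is undecidable whether $\chi_g(G)=q$, given a finite graph $G$ and a rational $q$.

Theorems B and C settle Problems 1, 3 and 4. Theorem C also answers the rationality question of [4] (Corollary 9). Problem 2 is not settled here, but Theorem A shows that any bounding function must be $\Omega(x\log x)$.

I did not have access to the text of the recent preprint [14] on Cartesian products, so I cannot exclude overlap with the qualitative content of Theorem B.

## 2. The logarithmic gap

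**Lemma 1.** Suppose that any two distinct non-adjacent vertices of $G$ lie in exactly one maximal independent set. Then
$$\chi_g(G)\ \ge\ \tau:=\min_{\mathcal P}\sum_{I\in\mathcal P}\frac{|I|}{|I|+1}\ \ge\ \frac{\chi(G)}2,$$
where $\mathcal P$ ranges over the partitions of $V$ into independent sets.

*Proof.* Let $A$ be a base in a finite group $X$, with map $f$. For $w\in A$ put
$$R_w^+(x)=\{y:w-f(x)+f(y)\in A\},\qquad R_w^-(y)=\{x:w-f(x)+f(y)\in A\}.$$
These are independent sets containing $x$ and $y$ respectively.

Group the pairs $(w,x)\in A\times V$ by the value of $z=w-f(x)$. The group containing $(w,x)$ has exactly $|R_w^+(x)|$ members. Hence $\sum_{w,x}1/|R^+_w(x)|\le|X|$. The same argument applies to $R^-$, so
$$\sum_{w\in A}\sum_{x\in V}\left(\frac1{|R_w^+(x)|}+\frac1{|R_w^-(x)|}\right)\le2|X|. \tag{1}$$

Fix $w$, and extend each $R_w^\pm(x)$ to a maximal independent set $L^\pm(x)$. For each maximal independent set $L$, let
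$$a_L=\#\{x:L^+(x)=L\},\qquad b_L=\#\{x:L^-(x)=L\}.$$
If $y\in R_w^+(x)$ and $y\ne x$, then $x\in R_w^-(y)$. Both $L^+(x)$ and $L^-(y)$ then contain $x$ and $y$, so they are equal. Therefore $|R_w^+(x)|\le1+b_{L^+(x)}$, and symmetrically $|R_w^-(x)|\le1+a_{L^-(x)}$. The inner sum in (1) is thus at least
$$\sum_L\left(\frac{a_L}{b_L+1}+\frac{b_L}{a_L+1}\right)\ge\sum_L\left(\frac{a_L}{a_L+1}+\frac{b_L}{b_L+1}\right)\ge2\tau .$$
The first step is the rearrangement inequality. The second holds because the fibres of $L^+$, and those of $L^-$, partition $V$ into independent sets. So $|A|\tau\le|X|$. ∎

**Proposition 2.** Let $M\to\infty$, let $2\le r\le\ln^2M$, and put $\theta=(M^{-1/4}\ln^2M)^{1/r}$. Then $K(M,r)$ has an induced subgraph $G$ on at most $\lceil M^{5/4}\rceil$ vertices with
$$\alpha(G)\le3rM^{1/4},\qquad \chi_g(G)\ge(1-o(1))(1-\theta)M,$$
uniformly in $r$.

*Proof.* Put $u=\lceil\theta M\rceil+r$ and $m=M-u$. Since $1-\theta\ge1/(5\ln M)$ for large $M$, we have $m=(1-o(1))(1-\theta)M$.

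Choose $n=\lceil M^{5/4}\rceil$ independent uniformly random $r$-subsets of $[M]$. With probability $1-o(1)$, the following hold.

- Every point lies in at most $3rM^{1/4}$ of the sets. This follows from Chernoff's bound.
- Every $u$-subset of $[M]$ contains at least $\frac12M\ln^2M$ of the sets. Indeed, the expected number is at least $n\theta^r\ge M\ln^2M$, so the total failure probability is at most $2^M\exp(-M\ln^2M/8)$.
- There are at most $M$ bad pairs and triples in total. Here a pair is bad if it shares two points, and a triple is bad if its pairwise intersections have three distinct representatives. The expected number is at most $n^2r^4/M^2+n^3r^6/M^3=o(M)$.

Delete one set from each bad pair and triple, and let $G$ be the disjointness graph of the remaining sets. Every intersecting subfamily with at least two members now has a unique common point. So Lemma 1 applies, and the bound on $\alpha(G)$ holds.

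Consider a partition into independent sets with $|I_1|\ge|I_2|\ge\cdots$, padded with empty sets. If $|I_m|\ge\ln M$, then $\sum_j|I_j|/(|I_j|+1)\ge(1-o(1))m$.

Otherwise, choose a common point for each non-empty part among $I_1,\dots,I_m$. At least $\frac12M\ln^2M-M$ vertices avoid all these points. Each of them lies in a part $I$ of size less than $\ln M$, and contributes $1/(|I|+1)$ to the sum. In this case the sum exceeds $M$. ∎

*Proof of Theorem A.* The upper bounds in part 1 follow from Lovász's inequality $\chi\le(1+\ln\alpha)\chi_f$ [8]. For the lower bounds take $r=\lfloor\ln^2M\rfloor$ in Proposition 2. Then $1-\theta\sim\ln M/(4r)$ and $\chi_f(G)\le M/r$. Hence $\chi_g/\chi_f\ge(\frac14-o(1))\ln M$, while $\alpha(G)\le M^{1/4+o(1)}$ and $|V|\le\lceil M^{5/4}\rceil$.

In part 2 the case $r=1$ is trivial. For $2\le r=o(\log M)$ we have $\theta\to0$, and $\chi(K(M,r))\le M$.

For part 3, Proposition 2 gives $\chi_g(K(M',r'))\ge M'/10$ when $M'$ is large and $2\le r'\le\ln M'$. Put $x=M/r$ and $r'=\lfloor\min\{r,\ln x\}\rfloor$. Since $\chi_g\ge\chi_f=x$, we may assume that $r'$ exceeds a large constant. Let $t=\lceil r/r'\rceil$ and $M'=\lfloor M/t\rfloor$, so that $M'\ge xr'/3\ge x$. Replacing each point by $t$ points and then passing to $r$-subsets gives a homomorphism $K(M',r')\to K(M,r)$. Thus $\chi_g(K(M,r))\ge xr'/30$. ∎

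## 3. Proof of Theorem B

The two bounds reflect the fact that the 2-sphere has a continuous odd map to the non-abelian group $S^3$, but none to the circle.

### The upper bound

We multiply coordinates in a group, as is done for normal Cayley graphs in [7]. For $x\in[-1,1]^2$, let $p(x)$ be the unit vector in the direction $(x_1,x_2,1-\|x\|_\infty,0)$, regarded as a quaternion. The map $p$ is Lipschitz, and it is odd on the boundary of the square. So $g(v)=(-1)^{v_1+v_2}p(v/m)$ satisfies $|g(u)+g(v)|\le\delta$ on all edges of $Q_m$, for some $\delta=O(1/m)$.

For a unit quaternion $q$, the set
$$\{(v^1,\dots,v^t):\operatorname{Re}\big(q\,g(v^1)\cdots g(v^t)\big)>\delta/2\}$$
is independent in $Q_m^{\square t}$, because the products at two adjacent vertices have a sum of norm at most $\delta$. For uniformly random $q$, its expected density is $\frac12-O(\delta)$, independently of $t$. Hence $\chi_F(Q_m)\le2+O(1/m)$.

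### The lower bound

We use Plünnecke's inequality (see [9]). It says that if $A,S$ are finite non-empty subsets of an abelian group with $|A+S|\le\lambda|A|$, then some non-empty $A_0\subseteq A$ satisfies $|A_0+jS|\le\lambda^j|A_0|$ for all $j$. Here $jS$ is the $j$-fold sumset. The next lemma is in the spirit of Buser's inequality for abelian Cayley graphs [6].

**Lemma 3.** Suppose that $G$ has an edge and $\chi_g(G)<2+\varepsilon$, where $0<\varepsilon\le1/6$. For any edge weights $w_{uv}\ge0$ there is a map $\phi:V\to\{\zeta\in\mathbb C:|\zeta|=1\}$ with
$$\sum_{uv\in E}w_{uv}|\phi(u)+\phi(v)|^2\le576\,\varepsilon^2\sum_{uv\in E}w_{uv}.$$

*Proof.* Take a base $A$ of density at least $1/(2+\varepsilon)$ in a finite group. Let $S=\{\pm(f(u)-f(v)):uv\in E\}$. Since $A+S$ is disjoint from $A$, we have $|A+S|\le(1+\varepsilon)|A|$.

Take $A_0$ from Plünnecke's inequality, and put $A_j=A_0+jS$ and $J=\lfloor1/(6\varepsilon)\rfloor$. Then $A_j\subseteq A_{j+2}$, the sizes $|A_j|$ are non-decreasing, and $|A_{2J-1}|\le\frac32|A_0|$. Define
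$$F_0=\sum_{j=0}^{J-1}1_{A_{2j}},\qquad F_1=\sum_{j=0}^{J-1}1_{A_{2j+1}},\qquad F=F_0-F_1 .$$

For $s\in S$ we have $1_{A_{2j}}(z)\le1_{A_{2j+1}}(z+s)\le1_{A_{2j+2}}(z)$. So $D_s(z)=F_1(z+s)-F_0(z)$ takes values in $\{0,1\}$, and its sum is at most $|A_{2J-1}|-|A_0|\le|A_0|/2$. Since $F(z)+F(z+s)=-D_s(z)-D_{-s}(z+s)$, it follows that
$$\sum_z|F(z)+F(z+s)|^2\le2|A_0|.$$

On the other hand, $F=J$ on $A_0\setminus A_{2J-1}$. This set has at least $|A_0|/2$ elements, because $A_0\cap A_{2J-1}\subseteq A_{2J-1}\setminus A_1$. So $\sum_z F(z)^2\ge J^2|A_0|/2$.

Choose a character $\xi$ with probability proportional to $|\widehat F(\xi)|^2$. By Parseval's identity, $\mathbb E|1+\xi(s)|^2\le4/J^2\le576\varepsilon^2$ for every $s\in S$. Thus $\phi=\xi\circ f$ works for some $\xi$. ∎

In $Q_m$, call the edges of the boundary cycle and the extra edges *heavy*, and give them weight $m$. Give all other edges weight 1. The total weight is $O(m^2)$. By Lemma 3, it suffices to prove that every $\phi$ has energy
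$$\mathcal E:=\sum w_{uv}|\phi(u)+\phi(v)|^2=\Omega(\sqrt{\ln m}).$$
The proof is a simple discrete form of the Ginzburg–Landau vortex estimate [2]. We may assume $\mathcal E\le\ln m$.

Choose an antisymmetric function $\omega(u,v)\in[-\pi,\pi]$ on oriented edges with $e^{i\omega(u,v)}=-\phi(v)/\phi(u)$. Then $|\omega(u,v)|\le\frac\pi2|\phi(u)+\phi(v)|$. In particular, $|\omega|=O(\sqrt{\ln m/m})$ on heavy edges. The sum of $\omega$ around a cycle of length $\ell$ is congruent to $\ell\pi$ modulo $2\pi$.

List the boundary cycle as $v_0,\dots,v_{8m-1}$, so that $v_{j+4m}=-v_j$. Put $a_j=\omega(v_j,v_{j+1})$ and $b_j=\omega(v_j,v_{j+4m})$. A 4-cycle of heavy edges has sum zero, so $a_j+b_{j+1}-a_{j+4m}-b_j=0$. Summing over $0\le j<4m$ and using $b_{4m}=-b_0$ gives
$$\sum_{j<8m}a_j=2\Big(\sum_{j<4m}a_j-b_0\Big).$$
The bracket is a sum around an odd cycle. So the sum around the boundary has absolute value at least $2\pi$.

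Call a unit square *charged* if the sum of $\omega$ around it is non-zero, and let $q$ be the number of charged squares. Then $q\ge1$. Also $q=O(\mathcal E)$, since each charged square has an edge with $|\omega|\ge\pi/2$.

For an integer $1\le r\le m^{1/4}$, let $U_r$ be the union of the squares whose centres are within $\ell^\infty$-distance $r$ of the centre of a charged square. Its oriented boundary has at most $12qr$ edges, and has the same $\omega$-sum as the boundary of the grid. The heavy edges contribute $o(1)$ to this sum. By Cauchy–Schwarz, the remaining edges satisfy $\sum\omega^2\ge\pi^2/(12qr)$.

These sets of remaining edges are disjoint for distinct $r$. Hence $\mathcal E=\Omega(\ln m/q)=\Omega(\ln m/\mathcal E)$, as required. ∎

## 4. Simulating periodic graphs

A *periodic graph* $P$ is a locally finite, translation-invariant graph on $\mathbb Z^d\times W$, where $W$ is finite and non-empty. Elements of $\mathbb Z^d$ are called *sites*. Let $\bar\alpha(P)$ be the supremum, over periodic independent sets, of the mean number of vertices per site. We write $\mathbf e_i$ for the standard generators of a product of cyclic groups.

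A *coding* of $P$ on a compact abelian group $X$ consists of $h_1,\dots,h_d\in X$ and a Borel map $J:X\to2^W$ such that
$$\Big\{(n,w):w\in J\Big(z+\sum_i n_ih_i\Big)\Big\}$$
is independent for every $z$. Its *mean* $\int|J|\,d\mu$ is at most $\bar\alpha(P)$. To see this, choose $z$ attaining at least the mean on a large box, and repeat that box periodically with margins.

**Theorem 4.** Given $P$, one can compute a finite graph $G$ and positive integers $a,b$ such that
$$\frac1{\chi_g(G)}=\frac{a+2\bar\alpha(P)}b .$$
If $G$ has a base of measure at least $1/\chi_g(G)$ in a compact abelian group $X$, then $P$ has a coding on $X$ of mean $\bar\alpha(P)$.

The large independent sets of $G$ will consist of a box and a few extra points. The boxes are rigid, as in the example of [3, Section 6], and the extra points encode $P$.

### 4.1. The construction

Subdividing each edge in one translation orbit with $2r$ new vertices increases $\bar\alpha$ by exactly $r$; this is Poljak's trick [10]. Indeed, any old independent set extends by $r$ vertices on each path. Conversely, an independent set containing both ends of a path has at most $r-1$ of its interior vertices. So we may discard all interior vertices, together with a designated end of each such path. This rule also takes codings to codings, losing at most $r$ in the mean.

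By subdividing along lattice paths, we may therefore assume that $P$ has the following form.

- Every edge between different sites is $(n,p)(n+\mathbf e_i,p')$ for a *link* $(p,p')$ of direction $i$.
- The links are disjoint pairs of distinct elements of $W$. These elements are called *ports*.
- No two ports are adjacent within a site.

Choose distinct numbers from $10,10^2,10^3,\dots$ and call them $s_1,\dots,s_d$ and $\delta(w)$, where $w$ ranges over the non-ports and the first ports of links. For a link $(p,p')$ of direction $i$, put $\delta(p')=\delta(p)+s_i$. Let
$$D=\delta(W)\cup-\delta(W),\qquad F=\{\delta(w)-\delta(w'):w,w'\text{ are adjacent within a site}\}.$$
Define a periodic graph $\Pi$ on $\mathbb Z^d\times D$. Its edges are $(n,x)(n,y)$ for $x-y\in F$, and $(n,x)(n+\mathbf e_i,y)$ for $y-x=s_i$.

Distinct powers of ten satisfy no non-trivial linear relation with integer coefficients of absolute value at most 4. Every edge within a site has an end that is not a port. Comparing coefficients therefore shows that $\Pi$ is the disjoint union of two copies of $P$, embedded by $(n,w)\mapsto\pm(n,\delta(w))$. It also shows that $F\cup\{s_1,\dots,s_d\}$ is disjoint from $D\cup\{0\}$. In particular, $\bar\alpha(\Pi)=2\bar\alpha(P)$.

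Fix a prime $N>100\max(D\cup\{s_1,\dots,s_d\})$. For a large integer $k$, put
$$Y=\mathbb Z_N\times\mathbb Z_7^{k-1},\qquad B=\{-1,0,1\}^k,\qquad C=B\cup D,$$
where an integer $x$ is identified with $(x,0,\dots,0)\in Y$. The graph $G$ has vertex set $Y\cup\{s_1^*,\dots,s_d^*\}$ and the following edges:

- $uv$, for $u,v\in Y$ with $u-v\notin C-C$ or $u-v\in F$;
- $s_i^*u$, for $u\in Y$ with $u-s_i\notin C-C$ or $u=0$.

We will show that, for large $k$,
$$1/\chi_g(G)=(|B|+\bar\alpha(\Pi))/|Y|. \tag{2}$$
Asymptotic notation below refers to $k\to\infty$ with $P$ fixed. All estimates are effective, so a suitable $k$ can be computed.

For the inequality "$\ge$", take an independent set $(J_n)_n$ of $\Pi$ with period $m$ in each direction. In $Y\times\mathbb Z_m^d$ put
$$A=\bigcup_n(B\cup J_n)\times\{n\},\qquad f(u)=(u,0),\qquad f(s_i^*)=(s_i,\mathbf e_i).$$
If two elements of $C$ differ by an element of $F\cup\{s_1,\dots,s_d\}$, then both lie in $D$. So the independence of $(J_n)$ makes $A$ a base, which proves "$\ge$".

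### 4.2. Rigidity

Two distinct translates of $B$ share at most $\frac23|B|$ points.

**Lemma 5.** If $I\subseteq Y$, $I-I\subseteq C-C$ and $|I|\ge0.9|B|$, then $I\subseteq c+C$ for a unique $c\in Y$. We call $c$ the *centre* of $I$.

*Proof.* We have $C-C=(B+B)\cup(D+B)\cup(D+D)$. Represent the first coordinate of each of its elements by the integer of least absolute value. This integer is within 2 of a multiple of ten, which we call the *level* of the element. Elements of level 0 lie in $B+B$. Elements of level $g\ne0$ lie in $g+B$, and equal $g$ unless $g\in D$.

Translate so that $0\in I$, and split $I$ into $O(1)$ classes by level. For $x,y\in I$, the level of $x-y$ is the difference of their levels. So for distinct classes $U,U'$, the set $U-U'$ lies in a translate of $B$. By the Cauchy–Davenport theorem, their coordinate projections satisfy $|U_j|+|U'_j|\le4$. Hence $|U||U'|\le4^k$.

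All classes but the largest therefore have size at most $2^k$, and the largest class $U$ has more than $\frac23|B|$ elements. Each projection of $U$ has all its differences in $\{0,\pm1,\pm2\}$, so it lies in three consecutive residues. Thus $U\subseteq c+B$ for some $c$, and every projection of $U$ has three elements.

For $x\in I\setminus U$, we have $x-U\subseteq g+B$ for some $g\in D$. Comparing projections gives $x=c+g$. Uniqueness holds because distinct translates of $C$ share at most $\frac23|B|+2|D|$ points. ∎

A *symmetry* of $Y$ is a map $u\mapsto Tu+c$, where $T$ is an automorphism that permutes the generators $\mathbf e_j$ up to sign. Necessarily $TB=B$ and $T\mathbf e_1=\pm\mathbf e_1$.

**Lemma 6.** Let $\psi:Y\to Y$ and $R=\{(u,v):v\in\psi(u)+B\}$. If $R$ differs from its transpose in $O(|Y|)$ pairs, then $\psi$ agrees with a symmetry outside a set of $o(|B|)$ points.

*Proof.* Put $\eta=1/(100N)$. Call $u$ *clean* if $\psi(u)+B$ and $\{v:u\in\psi(v)+B\}$ differ in at most $\eta|B|$ points. All but an $O(3^{-k})$ fraction of points are clean. Hence all but an $O(3^{-k})$ fraction of the lines in any given coordinate direction consist of clean points. The same holds for planes in any two given coordinate directions.

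Take a clean line $u_t=u+t\mathbf e_i$, where $t\in\mathbb Z_n$ and $n\in\{7,N\}$. Let $X_t$ be the set of $v$ for which $\psi(v)+B$ meets this line in $\{u_{t-1},u_t,u_{t+1}\}$. The sets $X_t$ are disjoint, and $\psi(u_t)+B$ differs from $X_{t-1}\cup X_t\cup X_{t+1}$ in at most $\eta|B|$ points.

Writing $x_t=|X_t|/|B|$, we get $|x_{t-1}+x_t+x_{t+1}-1|\le\eta$. Hence $|x_t-x_{t+3}|\le2\eta$. Since $3\nmid n$, it follows that $|x_t-\frac13|\le n\eta\le0.01$.

Consecutive boxes $\psi(u_t)+B$ therefore overlap in a fraction within $0.03$ of $\frac23$. So their centres differ by some $\pm\mathbf e_j$. Boxes two steps apart overlap in a fraction within $0.03$ of $\frac13$, whereas two unequal steps would give $1$ or $\frac49$. So all steps along the line are equal. In other words, $\lambda_i(u)=\psi(u+\mathbf e_i)-\psi(u)$ is constant on the line, and is a signed generator of order $n$.

On a clean plane in directions $i$ and $l$, the function $t\mapsto\lambda_i(u+t\mathbf e_l)$ is affine and has all coordinates in $\{0,\pm1\}$. It is therefore constant.

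Now use the following observation. If a function on $Y$ is constant on all but a $\rho$ fraction of the lines in each direction, then it takes a single value on at least a $1-k\rho$ fraction of $Y$. This follows by resampling the coordinates of a random point one at a time.

So each $\lambda_i$ equals a fixed signed generator $T\mathbf e_i$ outside an $O(k3^{-k})$ fraction of $Y$. The orders match, so these values define an endomorphism $T$. Applying the observation to $\psi-T$ gives $\psi(u)=Tu+c$ outside $O(k^23^{-k}7^k)$ points. This is $o(3^k)$, because $7<9$.

Finally, suppose that some coordinate $j$ were missed by all the $T\mathbf e_i$. Then almost all pairs $(u,v)\in R$ would satisfy $v_j\in c_j+\{0,\pm1\}$. At most $3/7$ of the pairs in the transpose do so, a contradiction. ∎

### 4.3. The upper bound in (2)

Let $A$ be a base for $G$ in any compact abelian group $X$. Normalise $f(0)=0$, and put
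$$h_i=f(s_i^*),\qquad I(z)=\{u\in Y:z+f(u)\in A\},\qquad\Delta(z)=\max\{0,|B|-|I(z)|\}.$$
Let $\bar\Delta=\int\Delta\,d\mu$ and $L=2(d+7)|D|$.

Call $z$ *good* if $|I(z)|\ge0.9|B|$. In that case, let $c(z)$ be the centre of $I(z)$. Call $z$ *regular* if $\sum_{u\in Y}\Delta(z+f(u))\le L|Y|$. By Markov's inequality, for large $k$ each property fails on a set of measure at most $\bar\Delta/L$.

**Lemma 7.** If $z$ is regular, there is a symmetry $\beta_z$ with $\beta_z^2=\mathrm{id}$ such that
$$c(z+f(u))=\beta_z(u)\quad(u\in Y),\qquad c(z+h_i)=\beta_z(s_i),$$
whenever the point on the left is good.

*Proof.* Write $I_u=I(z+f(u))$. The relation $v\in I_u$ is symmetric. Let $\psi(u)$ be the centre of $I_u$ if $z+f(u)$ is good, and arbitrary otherwise. In both cases
$$|I_u\,\triangle\,(\psi(u)+B)|\le20\Delta(z+f(u))+2|D|.$$
Moreover, $z+f(u)$ is good for all but $10L|Y|/|B|=o(|B|)$ values of $u$. So Lemma 6 gives a symmetry $\beta$ and a set $Z\subseteq Y$ of size $o(|B|)$ such that, for $u\notin Z$, the point $z+f(u)$ is good and $I_u$ has centre $\beta(u)$.

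Let $(x,s)$ be either $(u,u)$ with $u\in Y$, or $(s_i^*,s_i)$. Suppose that $v\in I(z+f(x))\setminus Z$. Then $I_v\cup\{x\}$ is independent in $G$. So all differences in $I_v\cup\{s\}$ lie in $C-C$, and Lemma 5 gives $s\in\beta(v)+C$.

Consequently, all but $|Z|+|D|$ elements of $I(z+f(x))$ lie in $\beta^{-1}(s)+B$. If $z+f(x)$ is good, this forces $c(z+f(x))=\beta^{-1}(s)$.

In particular, the affine maps $\beta$ and $\beta^{-1}$ agree outside $Z$. They agree on more than half of $Y$, so they are equal. ∎

Regard $0,1,2$ as elements of $Y$. Call $z$ *sound* if all the following hold:

- the three points $z+f(j)$, for $j=0,1,2$, are regular;
- the three points $z+f(j)+f(l)$, for $0\le j<l\le2$, are good;
- the points $z,z+h_1,\dots,z+h_d$ are good.

The unsound points have measure at most $(d+7)\bar\Delta/L=\bar\Delta/(2|D|)$.

Let $z$ be sound. On the first coordinate, $\beta_{z+f(j)}$ acts as $t\mapsto\epsilon_jt+\gamma_j$, where $\epsilon_j=\pm1$. Since it is an involution, $\epsilon_j=1$ implies $\gamma_j=0$. Computing $c(z+f(j)+f(l))$ in two ways gives
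$$\epsilon_0+\gamma_0=\gamma_1,\qquad2\epsilon_0+\gamma_0=\gamma_2,\qquad2\epsilon_1+\gamma_1=\epsilon_2+\gamma_2 .$$
Thus $2\epsilon_1=\epsilon_0+\epsilon_2$, so the three signs agree. The first equation rules out their all being $+1$. Hence $\epsilon_0=-1$, and Lemma 7 yields
$$c(z+h_i)=c(z)-s_i. \tag{3}$$

Put $J(z)=(I(z)-c(z))\cap D$ for sound $z$, and $J(z)=\emptyset$ otherwise. We check that $J$ is a coding of $\Pi$. No two elements of $J(z)$ differ by an element of $F$. If $x\in J(z)$ and $x+s_i\in J(z+h_i)$, then (3) puts $c(z)+x$ in both $I(z)$ and $I(z+h_i)$. This gives $h_i\in A-A$, which the edge $s_i^*0$ forbids.

For every $z$ we have
$$|I(z)|\le|B|-\Delta(z)+|J(z)|+|D|\cdot1_{\{z\text{ unsound}\}}.$$
Integrating gives
$$|Y|\mu(A)\le|B|+\int|J|\,d\mu-\bar\Delta/2\le|B|+\bar\alpha(\Pi).$$
This proves (2). If equality holds throughout, then $J$ has mean $2\bar\alpha(P)$, and its restriction to either copy of $P$ has mean $\bar\alpha(P)$. Undoing the subdivisions completes the proof of Theorem 4. ∎

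## 5. Proof of Theorem C

### 5.1. Undecidability and non-attainment

Given a finite set $W$ of Wang tiles, form a periodic graph $P$ on $\mathbb Z^2\times W$. Join distinct tiles at the same site, and mismatched tiles at neighbouring sites.

If $W$ tiles the plane, then $\bar\alpha(P)=1$. Otherwise some finite square cannot be tiled, and $\bar\alpha(P)<1$. Berger [1] proved that it is undecidable whether $W$ tiles the plane. With Theorem 4, this proves part 3.

For part 2 we use a theorem of Durand, Romashchenko and Shen [5, Section 4]. There are a tile set $W$ that tiles the plane and a constant $\kappa>0$ such that every tiling differs from each of its non-zero shifts on a set of upper density at least $\kappa$. Let $G$ be the graph obtained from this $W$ by Theorem 4.

Suppose that $G$ has a base of measure at least $1/\chi_g(G)$ in $X$. Then $P$ has a coding $(J,h_1,h_2)$ on $X$ of mean 1. So $n\mapsto J(z+n_1h_1+n_2h_2)$ is a tiling for almost every $z$. The pointwise ergodic theorem gives
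$$\mu\{z:J(z+nh_1)\ne J(z)\}\ge\kappa\qquad\text{for all }n\ge1 .$$
But $X$ is compact, so the multiples $nh_1$ enter every neighbourhood of $0$. This contradicts the continuity of translation in $L^1(X)$, and proves part 2.

### 5.2. A transcendental value

Part 1 follows from Theorem 4 and the next proposition. Hierarchical tilings in the style of Robinson [11] have been used before to encode infinite series in ground state energies [12, 13]. We give a direct construction with an explicit value.

**Proposition 8.** There is a periodic graph with $\bar\alpha(P)=7+(e-1)/512$.

*Proof.* A *configuration* has three cells at each site of $\mathbb Z^3$, one in each layer $i\in\mathbb Z_3$. In layer $i$, east means $\mathbf e_i$ and north means $\mathbf e_{i+1}$, with indices modulo 3.

A cell is empty or occupied. An occupied cell has walls on any subset of its four sides, and carries any subset of three marks $\mathsf C,\mathsf J,\mathsf D$ (counter, junction, diagonal). A *corner* is a cell with west and south walls. A *seed* is a corner that also has a north wall.

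An occupied cell $x$ in layer $i$ is *faulty* if it violates one of the following rules.

1. If $x$ has no wall on some side, then its neighbour on that side is occupied, has no wall facing $x$, and has the same walls as $x$ on the two perpendicular sides.
2. If $x$ is a seed, then no other seed, in any layer, is at $\ell^\infty$-distance less than 8.
3. If $x$ is a corner but not a seed, it carries $\mathsf C$. If $x$ carries $\mathsf C$ but not $\mathsf J$, it has no east wall and its east neighbour carries $\mathsf C$. If $x$ carries both and has no north wall, it has no east wall and its north-east neighbour carries $\mathsf C$.
4. Suppose that $x$ carries $\mathsf J$. If it has a north wall, it carries $\mathsf D$; otherwise its north neighbour carries $\mathsf J$. If it has a south wall, the cell of layer $i-1$ at the same site is a corner; otherwise its south neighbour carries $\mathsf J$.
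5. Suppose that $x$ carries $\mathsf D$. If it has no south wall, it has no east wall and its south-east neighbour carries $\mathsf D$. If it has a south wall, the cell of layer $i-1$ at the site $x-\mathbf e_i$ has a north wall.

Let $\Phi$ be the number of corners at a site minus twice the number of faulty cells there. We claim that the supremum of the mean of $\Phi$ over periodic configurations is $(e-1)/512$.

*Upper bound.* From a corner, scan east to the first east wall. Repeat in successive rows, starting above the corner, until a row with a north wall is completed. Stop at once if a faulty cell is met. By periodicity and rule 1, the scan terminates.

If it meets no faulty cell, it covers a rectangle with walls exactly on its boundary. Call this rectangle a *bar*. Otherwise call the corner *broken*.

From any scanned cell, including a final faulty one, we recover the corner by walking west to the first west wall and then south to the first south wall. So bars in the same layer are disjoint. Also, the density $b$ of broken corners is at most the density of faulty cells.

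Let $n_k$ be the density of bars of height $k$. Rule 2 gives $n_1\le1/512$.

Consider a bar of height $k\ge2$ in layer $i$. By rule 3, the $\mathsf C$-path from its corner meets cells marked $\mathsf J$ in $k$ distinct columns. By rule 4, the bottom of each such column is the site of a corner in layer $i-1$, which we call a *child* of the bar.

The $\mathsf D$-path from the top of that column reaches the bottom row $k-1$ steps further east. North in layer $i-1$ is east in layer $i$. So, by rule 5, each child is either broken or the corner of a bar of height at most $k-1$. Each corner is a child of at most one bar.

Put $g_k=\sum_{j>k}k!/j!$. This sequence decreases, $g_1=e-2<1$, and $kg_{k-1}=1+g_k$. Give weight $g_k$ to corners of bars of height $k$, and weight 1 to broken corners. Counting the weights of children gives
$$\sum_{k\ge2}(1+g_k)n_k\le\sum_{k\ge1}g_kn_k+b .$$
The density of corners is therefore $\sum_kn_k+b\le(e-1)n_1+2b$. This proves the upper bound.

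*Lower bound.* Put $p_{-1}=p_0=p_1=8$, and $p_k=kp_{k-3}$ for $k\ge2$. Note that $p_{k-3}\ge2k$. Put $t_{-1}=t_0=t_1=0$. For $k\ge2$, choose an integer $t_k$ such that
$$0\le t_{k-3}-t_k\le p_{k-3}-k$$
and $t_k\not\equiv t_j\pmod{p_j}$ for all earlier $j\equiv k\pmod3$. This is possible: the interval contains more than half of the residues modulo $p_{k-3}$, and the congruences exclude a fraction at most $\sum_j1/p_j\le1/4$.

Let $c_k=\sum_{j=k-2}^kt_j\mathbf e_j$. Let $\Gamma_k$ be the lattice generated by $p_j\mathbf e_j$ for $k-2\le j\le k$. It has index $512\,k!$.

For $1\le k\le K$, place bars of length $p_k$ and height $k$ in layer $k$ modulo 3, with corners at $c_k+\Gamma_k$. Bars of equal height are disjoint, since $p_{k-2}\ge k$. Bars of different heights in the same layer lie in different planes, by the choice of the $t_j$.

In each bar of height $k\ge2$, put the mark $\mathsf J$ on the columns at offsets
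$$t_{k-3}-t_k+jp_{k-3},\qquad0\le j<k.$$
Their bottom sites belong to $c_{k-1}+\Gamma_{k-1}$, so they are corners of bars of height $k-1$. The last offset is at most $p_k-k$, so the $\mathsf C$-path and the $\mathsf D$-paths fit inside the bar. Mark these paths.

The resulting periodic configuration has no faulty cells. Its corner density is $\sum_{k=1}^K1/(512\,k!)$. Letting $K\to\infty$ proves the claim.

*The periodic graph.* The value of $\Phi$ at a site depends only on the pattern $\pi$ in the surrounding cube of radius 7, and $\Phi\ge-6$. For each site and each pattern $\pi$, take $7+\Phi(\pi)$ vertices. Join two vertices if their patterns, placed at their sites, disagree somewhere.

Every periodic configuration gives an independent set whose mean size per site is 7 plus the mean of $\Phi$. Every periodic independent set is contained in one of these. Hence $\bar\alpha(P)=7+(e-1)/512$. ∎

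The *Motzkin density* of a finite set $S\subseteq\mathbb Z^n$ is the supremum of the upper densities of sets having no difference in $S$.

**Corollary 9.** For some $n$, there is a finite subset of $\mathbb Z^n$ with transcendental Motzkin density.

*Proof.* Take $G$ from Theorem C(1), and let $S=\{\mathbf e_u-\mathbf e_v:uv\in E\}\subseteq\mathbb Z^V$. Repeating large boxes with margins shows that the supremum may be taken over periodic sets. A periodic set avoiding $S$ gives a base of the same density in a finite quotient of $\mathbb Z^V$.

Conversely, a base $A$ in a finite group gives the periodic sets $\{n:z+\sum_v n_vf(v)\in A\}$. They avoid $S$, and their average density over $z$ is $\mu(A)$. So the Motzkin density of $S$ is $1/\chi_g(G)$. ∎

## References

1. R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. 66 (1966).
2. F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.
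3. P. Candela, C. Catalá, R. Hancock, A. Kabela, D. Král', A. Lamaison, L. Vena, *Coloring graphs by translates in the circle*, arXiv:2004.01145.
4. P. Candela, F. Chamizo, A. Córdoba, *On sets with missing differences in compact abelian groups*, arXiv:2408.09301.
5. B. Durand, A. Romashchenko, A. Shen, *Fixed-point tile sets and their applications*, J. Comput. System Sci. 78 (2012), 731–764.
6. B. Klartag, G. Kozma, P. Ralli, P. Tetali, *Discrete curvature and abelian groups*, Canad. J. Math. 68 (2016).
7. B. Larose, F. Laviolette, C. Tardif, *On normal Cayley graphs and hom-idempotent graphs*, European J. Combin. 19 (1998).
8. L. Lovász, *On the ratio of optimal integral and fractional covers*, Discrete Math. 13 (1975).
9. G. Petridis, *New proofs of Plünnecke-type estimates for product sets in groups*, Combinatorica 32 (2012).
10. S. Poljak, *A note on stable sets and colorings of graphs*, Comment. Math. Univ. Carolinae 15 (1974).
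11. R. M. Robinson, *Undecidability and nonperiodicity for tilings of the plane*, Invent. Math. 12 (1971).
12. J. D. Watson, T. S. Cubitt, *Computational complexity of the ground state energy density problem*, arXiv:2107.05060.
13. D. Aharonov, S. Irani, *Hamiltonian complexity in the thermodynamic limit*, arXiv:2107.06201.
14. *Cartesian products, shift automorphisms and hom-idempotence*, arXiv:2612.14044.
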